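\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\VF{\mathrm{VF}}
\def\RV{\mathrm{RV}}
\def\RES{\mathrm{RES}}
\def\rv{\mathrm{rv}}
\def\val{\mathrm{val}}
\def\Var{\mathrm{Var}}
\def\Vol{\mathrm{Vol}}
\def\GL{\mathrm{GL}}
\def\loc{\mathrm{loc}}
\def\ka{\kappa}
\def\m{\mathfrak{m}}
\def\LL{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathscr{P}}
\def\eps{\varepsilon}

\title[The integral identity before integration]{\bf The integral identity before integration, over arbitrary valued fields}
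\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The integral identity of Kontsevich and Soibelman equates the motivic volumes of two definable sets over a field of Laurent series of characteristic zero. We prove that these sets already have the same class in the Grothendieck ring of definable sets. This holds for polynomials over any valued field, and for formal series over any complete one, in every characteristic. For an action with arbitrary coprime weights, the identity holds after multiplication by the cube of the class of the unit circle. For each system of weights we find the least power that works over all valued fields. It is $0$, $1$, $2$ or $3$, and the cube is needed exactly when some weight has a prime factor larger than $5$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
We fix a field $F$ with a non-trivial valuation. Its characteristic, its residue characteristic and its value group are arbitrary. Let $\VF$ be an algebraic closure of $F$, with an extension $\val:\VF^\times\to\Gamma$ of the valuation, with valuation ring $R$ and maximal ideal $\m$. A {\it definable set} is a subset of some $\VF^n$ that is definable with parameters in $F$, in the language of valued fields or in a fixed expansion of it. When the language is not expanded, these are the {\it semi-algebraic} sets.

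The Grothendieck ring $K(\VF)$ is generated by the classes of definable sets up to definable bijection. Addition is given by disjoint union, and multiplication by cartesian product. Every additive invariant of definable sets factors through this ring. The class of the unit circle will be written
$$e:=[R^\times]=[R]-[\m].$$

\subsection{}
Let $\ka$ be a field of characteristic zero. Denote by $K^{\hat\mu}(\Var_\ka)$ the Grothendieck ring of $\ka$-varieties with good $\hat\mu$-action, by $\LL$ the class of the affine line, and by $\mathscr M_\ka^{\hat\mu}$ the localization at $\LL$. Write $\mathcal S_f$ for the motivic nearby cycles of a function $f$, and $\mathcal S_{f,0}$ for its motivic Milnor fiber at the origin. The theory of motivic Donaldson-Thomas invariants rests on the following statement.

\begin{conjecture}[Kontsevich-Soibelman \cite{KS}, Subsec. 4.4]\label{conj}
Let $x,y,z$ be tuples of $d_1,d_2,d_3$ variables. Let $f\in\ka[[x,y,z]]$ vanish at the origin and be invariant under the action of $\mathbb G_m$ with weights $(1,-1,0)$. Then, with $h(z)=f(0,0,z)$,
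$$\int_{\mathbb A_\ka^{d_1}}\mathcal S_f=\LL^{d_1}\mathcal S_{h,0}\quad\text{in }\mathscr M_\ka^{\hat\mu}.$$
\end{conjecture}

For $\ka$ algebraically closed, L\^e \cite{Le} obtained this identity in the ring $\mathscr M^{\hat\mu}_{\ka,\loc}$ where all $1-\LL^i$ are inverted. Nicaise and Payne \cite{NP} proved it in $K^{\hat\mu}(\Var_\ka)$ for polynomials and arbitrary weights, when $\ka$ contains all roots of unity. An arbitrary $\ka$ of characteristic zero was treated by L\^e and Nguyen \cite{LN} for polynomials, and by Nguyen \cite{Ng} for formal series. Bu \cite{Bu} gave a global form for stacks. Analogues for \'etale sheaves and for motivic sheaves, which allow positive characteristic, are proved in \cite{Ri} and \cite{Ph}.

The proofs in \cite{Le} and \cite{NP} write both sides as volumes of definable sets, in the sense of Hrushovski and Kazhdan \cite{HK}, and use a Fubini argument to see that the difference has volume zero. This requires residue characteristic zero, and taking volumes loses information. We ask whether the identity holds in $K(\VF)$ itself.

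\subsection{}\label{setting}
Let $d_1,d_2\geq 1$ and $d_3\geq 0$. Let $\mathbb G_m$ act with weight $a_i$ on $x_i$, with weight $-b_j$ on $y_j$, and trivially on $z$. The $a_i$ and $b_j$ are positive integers, which we call the {\it weights}. We may and do assume that their greatest common divisor is $1$. For $n\geq 1$ put
$$
r(n):=\begin{cases}
0&\text{if } n=1,\\
1&\text{if } n=2,\\
2&\text{if } n\geq 3 \text{ and all prime factors of $n$ are at most } 5,\\
3&\text{otherwise},
\end{cases}
$$
and let $r$ be the largest of the numbers $r(a_i)$ and $r(b_j)$. Note that $r(n')\leq r(n)$ if $n'$ divides $n$.

An {\it invariant function} is a polynomial $f\in F[x,y,z]$ all of whose monomials have weight zero. If $F$ is complete for a real valuation, we also allow power series of this kind with coefficients in the valuation ring of $F$. In that case the language is understood to contain the function defined by $f$ (see Subsection \ref{data}). For $t\in F$, set
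\begin{align*}
X&:=\left\{(x,y,z)\in R^{d_1}\times\m^{d_2}\times\m^{d_3}\mid f(x,y,z)=t\right\},\\
Z&:=\left\{z\in\m^{d_3}\mid f(0,0,z)=t\right\}.
\end{align*}

\begin{theorem}\label{main}
For every $F$, every invariant function $f$ and every $t\in F$,
$$e^r\left([X]-[R]^{d_1}[\m]^{d_2}[Z]\right)=0\quad\text{in }K(\VF).$$
In particular, the factor $e^3$ suffices for all weights, and for the weights $(1,-1,0)$ one has $[X]=[R]^{d_1}[\m]^{d_2}[Z]$.
\end{theorem}

To compare with Conjecture \ref{conj}, let $F=\ka((t))$, where $\ka$ contains all roots of unity. The motivic volume $\Vol:K(\VF)\to K^{\hat\mu}(\Var_\ka)$ sends $[R]$ to $\LL$ and $[\m]$ to $1$. Thus it sends $e$ to $\LL-1$, which is invertible in $\mathscr M^{\hat\mu}_{\ka,\loc}$. For a polynomial $f$ as in the conjecture, it sends $[X]$ to $\int_{\mathbb A^{d_1}_\ka}\mathcal S_f$ and $[Z]$ to $\mathcal S_{h,0}$ \cite[Subsec. 2.6]{NP}. For a formal series, $X$ and $Z$ are the generic fibers whose volumes are compared in \cite{Le}. So Theorem \ref{main} lifts the identity to the universal additive invariant, and extends it to positive and mixed characteristic.

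As in \cite{KS} and \cite{Le}, the main point is the part $X_1$ of $X$ where $x\neq0$ and $y\neq 0$, which meets the orbits in half-open annuli. For the weights $(1,-1,0)$, its class vanishes for an elementary reason. Write $\val(x)=\min_i\val(x_i)$, and let $A$ be defined by
$$x\neq 0,\quad y\neq 0,\quad \val(x)\geq 0,\quad \val(x)+\val(y)>0,\quad z\in\m^{d_3},\quad f=t.$$
Put $\tau=x_iy_j$, where $x_i$ and $y_j$ are the first coordinates of $x$ and $y$ of least valuation. Then $(x,y,z)\mapsto(\tau x,\tau^{-1}y,z)$ is a definable bijection from $A$ onto $A\setminus X_1$, so $[X_1]=0$.

For other weights this would require a root of $\tau$, which is not definable. We show instead that $e^3$ kills the class of every half-open interval with rational end points in the Grothendieck ring of polyhedra. The proof combines a count on a finite graph, polar duality, and Dirichlet's theorem on primes in arithmetic progressions.

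\subsection{}
The exponent in Theorem \ref{main} is optimal for every system of weights.

\begin{theorem}\label{sharp}
Let $F=\ka((t))$ with $\ka$ of characteristic zero, and let $K(\VF)$ be the Grothendieck ring of semi-algebraic sets.
\begin{itemize}
\item[(i)] For any weights with $r\geq 1$, there is an invariant $f\in\ka[x,y,z]$, vanishing at the origin, such that
$$e^{r-1}\left([X]-[R]^{d_1}[\m]^{d_2}[Z]\right)\neq 0.$$
\item[(ii)] Let $(d_1,d_2,d_3)=(1,1,0)$ and $f=x^py$, with $p\geq 5$ prime. Then $Z$ is empty, $e^3[X]=0$, and $e^2[X]$ has additive order exactly $(p^2-1)/24$.
\end{itemize}
\end{theorem}

Thus the weights of Kontsevich and Soibelman are the only ones for which the identity always holds in $K(\VF)$ with no factor. For all other weights, the identity of volumes in \cite{NP} does not lift as it stands. To prove Theorem \ref{sharp}, we use the main theorem of \cite{HK} to construct invariants that detect half-open annuli.

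\begin{remark}
Optimality is asserted over $\ka((t))$. We do not determine the least exponent over each individual valued field. We also make no claim about the Grothendieck ring of varieties in positive characteristic. Section \ref{local} checks that $e$ is not nilpotent over any non-archimedean local field, so that Theorem \ref{main} is not vacuous there.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on polyhedra and graphs}
\subsection{Notation}
A {\it polyhedron} is a finite intersection of closed rational half-spaces of $\Q^n$. Consider the group of functions on $\Q^n$ generated by the indicator functions of polyhedra, and let $\PP_n$ be its group of coinvariants under $\GL_n(\Z)\ltimes\Z^n$. Every Boolean combination $\Delta$ of polyhedra has a class $[\Delta]\in\PP_n$. Cartesian product makes $\PP=\bigoplus_{n\geq 0}\PP_n$ a commutative graded ring.

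This is the ring $K(\Gamma[*])$ of \cite{HK} and \cite[Subsec. 2.3]{HL} for the value group $\Z$. For divisible subgroups of $\mathbb R$, the corresponding ring was determined by Nicaise \cite{Ni}. For us it matters that only integral translations are allowed.

For $\gamma\in\Q$ we use the following elements of $\PP_1$:
$$\Lambda:=[\Q],\qquad c_\gamma:=[\Q_{\geq\gamma}],\qquad e_\gamma:=[\{\gamma\}],\qquad \delta_\gamma:=c_0-c_\gamma .$$
They depend only on $\gamma$ modulo $\Z$. We abbreviate $e_0$ to $e$, since it will correspond to the unit circle.

\subsection{Additive maps}
A map $\nu$ from the polyhedra of $\Q^n$ to an abelian group is {\it additive} if $\nu(\emptyset)=0$ and
$$\nu(P)+\nu(P\cap H)=\nu(P\cap H^+)+\nu(P\cap H^-)$$
for every polyhedron $P$ and every rational affine hyperplane $H$, with closed sides $H^\pm$. The next lemma is classical for polytopes, where it goes back to Volland. We give the proof because our polyhedra may be unbounded.

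\begin{lemma}\label{ext}
An additive map which is invariant under $\GL_n(\Z)\ltimes\Z^n$ induces a homomorphism on $\PP_n$.
\end{lemma}

\begin{proof}
Given finitely many polyhedra, choose hyperplanes $H_1,\dots,H_k$ such that each of these polyhedra is an intersection of some of the $H_i^\pm$. On the free abelian group generated by all polyhedra, consider the commuting operators
$$U_i^0P=(P\cap H_i),\qquad U_i^{\pm}P=(P\cap H_i^{\pm})-(P\cap H_i).$$
For $s\in\{+,-,0\}^k$ put $U^s=\prod_iU_i^{s_i}$, and let $C_s$ be the set of points with sign vector $s$. Additivity gives $\nu(P)=\sum_s\nu(U^sP)$.

Let $P$ be one of the given polyhedra. If $P$ meets $C_s$, then it contains the closure $\bigcap_iH_i^{s_i}$ of $C_s$ (where $H_i^0=H_i$), and $U^sP=U^s\Q^n$. Otherwise the convex set $P\cap\bigcap_iH_i^{s_i}$ is empty or lies in some $H_i$ with $s_i\neq0$, and then $\nu(U^sP)=0$. Hence $\nu(P)=\sum_{\emptyset\neq C_s\subset P}\nu(U^s\Q^n)$, which is linear in the indicator function of $P$.
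\end{proof}

For a non-empty polyhedron $P$ and $\lambda\in\Q^n$, put $h_P(\lambda)=\inf_{v\in P}\langle\lambda,v\rangle\in\Q\cup\{-\infty\}$. Suppose that both $P^\pm=P\cap H^\pm$ are non-empty, which is the only case in which additivity needs checking. Every segment from $P^+$ to $P^-$ meets $P\cap H$, so
\begin{equation}\label{minmax}
h_P=\min(h_{P^+},h_{P^-}),\qquad h_{P\cap H}=\max(h_{P^+},h_{P^-}).
\end{equation}

\subsection{The graphs $\mathscr G_n$}\label{graphs}
Put $m_2=m_3=1$, and $m_p=(p^2-1)/24$ for a prime $p\geq5$. In particular $m_5=1$.

Let $p\geq 5$, let $n=p^k$ with $k\geq1$, and fix a cyclic group of order $n$. A {\it pair} is a set $\{\alpha,\beta\}$ of non-zero elements with $\alpha\neq\pm\beta$ which together generate the group. A {\it triple} is a multiset $\{\alpha,\beta,\gamma\}$ of non-zero elements with sum zero which together generate the group. Pairs and triples are taken up to a simultaneous change of sign.

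Each pair lies in exactly one triple. A triple with distinct entries contains three pairs. Any other triple has the form $\{\alpha,\alpha,-2\alpha\}$ and contains one pair. The involution $\{\alpha,\beta\}\mapsto\{\alpha,-\beta\}$ fixes no pair. We obtain a graph $\mathscr G_n$, possibly with loops, whose vertices are the triples, whose half-edges are the pairs, and whose edges are the orbits of this involution. Every vertex has valency $1$ or $3$.

\begin{lemma}\label{graph}
The graph $\mathscr G_n$ is connected and has $2m_pp^{2k-2}$ vertices.
\end{lemma}

\begin{proof}
There are $N=n^2(1-p^{-2})$ ordered couples $(\alpha,\beta)$ generating the group. Let $\varphi=n(1-p^{-1})$. Among the associated tuples $(\alpha,\beta,-\alpha-\beta)$, there are $3\varphi$ with a zero entry and $3\varphi$ others with a repeated entry. The group $S_3\times\{\pm1\}$ acts freely on the rest. So the number of vertices is $(N-6\varphi)/12+\varphi/2=N/12$, as claimed.

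Attach to each generating couple the vertex $\{\alpha,\beta,-\alpha-\beta\}$, with the convention that $\{0,\gamma,-\gamma\}$ stands for $\{\gamma,\gamma,-2\gamma\}$. Replacing $(\alpha,\beta)$ by $(\beta,\alpha)$ or by $(\alpha,-\alpha-\beta)$ does not change the vertex. Replacing it by $(\alpha,-\beta)$ either keeps the vertex or follows an edge. These three moves generate $\GL_2(\Z)$, which acts transitively on generating couples.
\end{proof}

\section{From half-open intervals to bundles of discs}
\subsection{Quadratic relations}
The relations in (i) below are known, cf. \cite[Sec. 9]{HK} and \cite{Ni}. Relation (iii) is an analogue of the three-term relation for modular symbols, and of the blow-up relation of \cite{KPT}.

\begin{lemma}\label{rel}
For $\alpha,\beta\in\Q$, the following hold in $\PP$:
\begin{itemize}
\item[(i)] $c_0(\Lambda-c_0)=0$ and $e^2=\Lambda^2$;
\item[(ii)] $\delta_\alpha+\delta_{-\alpha}=e-e_\alpha$ and $\delta_\alpha^2=e\delta_\alpha$;
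\item[(iii)] $(\delta_\alpha-\delta_{\alpha+\beta})(\delta_\beta-\delta_{\alpha+\beta})=0$, and in particular $\delta_\alpha\delta_{-\alpha}=0$;
\item[(iv)] $e_\beta\delta_{k\beta}=0$ for all $k\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
The half-plane $s+s'\geq\alpha+\beta$ is the union of its two parts $s\geq\alpha$ and $s'\geq\beta$, which meet in $\Q_{\geq\alpha}\times\Q_{\geq\beta}$. Using the coordinates $(s,s+s')$ and $(s',s+s')$, we get
\begin{equation}\label{basic}
\Lambda c_{\alpha+\beta}=c_\alpha c_{\alpha+\beta}+c_\beta c_{\alpha+\beta}-c_\alpha c_\beta .
\end{equation}
Taking $\beta=0$ gives $c_\alpha^2=\Lambda c_\alpha$. With this, (\ref{basic}) becomes (iii). By reflection we have $e_\alpha=c_\alpha+c_{-\alpha}-\Lambda$, and in particular $e=2c_0-\Lambda$. This gives (i) and the first part of (ii). Both $\delta_\alpha^2$ and $e\delta_\alpha$ expand to $\Lambda c_0+\Lambda c_\alpha-2c_0c_\alpha$. Finally, $(s,s')\mapsto(s,s'+ks)$ maps $\{\beta\}\times\Q_{\geq0}$ onto $\{\beta\}\times\Q_{\geq k\beta}$, which proves (iv).
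\end{proof}

\subsection{Points of prime order}
\begin{lemma}\label{torsion}
For a prime $p$, the element $E=e^2-e\,e_{1/p}$ of $\PP_2$ satisfies $m_pE=0$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ denote non-zero elements of $\frac1p\Z/\Z$, and put $\omega(\alpha,\beta)=(\delta_\alpha-\delta_\beta)^2$. The points of order $p$ of $(\Q/\Z)^2$ are conjugate under $\GL_2(\Z)$, so $E=e(e-e_\beta)$ for every $\beta$. By Lemma \ref{rel}(ii) and (iv),
\begin{equation}\label{edge}
\omega(\alpha,\beta)+\omega(\alpha,-\beta)=2e\delta_\alpha+e(e-e_\beta)-2\delta_\alpha(e-e_\beta)=E.
\end{equation}
For $p=2$ the left hand side is zero, so $E=0$. For odd $p$, Lemma \ref{rel}(iii) gives $\omega(\alpha,2\alpha)=0$, and hence
\begin{equation}\label{leaf}
\omega(\alpha,-2\alpha)=E.
\end{equation}
For $p=3$ we have $-2\alpha=\alpha$, so again $E=0$.

Let $p\geq5$. If $\alpha+\beta+\gamma=0$, then Lemma \ref{rel}(iii) gives $\omega(\alpha,\beta)=\omega(\alpha,-\gamma)+\omega(\beta,-\gamma)$. By (\ref{edge}) this reads
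\begin{equation}\label{node}
\omega(\alpha,\beta)+\omega(\beta,\gamma)+\omega(\gamma,\alpha)=2E.
\end{equation}
Applying (\ref{edge}) twice shows that $\omega(-\alpha,-\beta)=\omega(\alpha,\beta)$. So $\omega$ is a function on the half-edges of $\mathscr G_p$. Let $v_1$ and $v_3$ be the numbers of vertices of valency $1$ and $3$. Summing $\omega$ edge by edge gives $\frac{v_1+3v_3}{2}E$, by (\ref{edge}). Summing it vertex by vertex gives $(v_1+2v_3)E$, by (\ref{leaf}) and (\ref{node}). The two integer coefficients differ by $(v_1+v_3)/2$, which is $m_p$ by Lemma \ref{graph}.
\end{proof}

\subsection{Polar duality}
We now use the classical fact that polarity respects linear relations between indicator functions, cf. \cite[Ch. IV]{Ba}.

\begin{lemma}\label{dual}
For every prime $p$ and every $\beta\in\Q$, one has $m_p\,e^2(\delta_{p\beta}-\delta_\beta)=0$.
\end{lemma}

\begin{proof}
For a non-empty polyhedron $P\subset\Q^2$, let $D(P)\in\PP_3$ be the class of the polyhedron
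$$\left\{(\lambda,s)\in\Q^2\times\Q\mid s+h_P(\lambda)\geq\beta\right\},$$
and put $D(\emptyset)=0$. This map is additive by (\ref{minmax}). Replacing $P$ by $MP+v$, with $M\in\GL_2(\Z)$ and $v\in\Z^2$, amounts to the unimodular substitution $(\lambda,s)\mapsto({}^t\!M\lambda,s+\langle\lambda,v\rangle)$. By Lemma \ref{ext} we get a homomorphism $D:\PP_2\to\PP_3$.

The origin is sent to the class $\Lambda^2c_\beta$ of $\{s\geq\beta\}$. The point $(0,1/p)$ is sent to the class $\Lambda^2c_{p\beta}$ of $\{ps+\lambda_2\geq p\beta\}$. Since $\Lambda^2=e^2$, we find $D(E)=e^2(\delta_{p\beta}-\delta_\beta)$. Now apply Lemma \ref{torsion}.
\end{proof}

\begin{proposition}\label{interval}
If $\gamma\in\frac1n\Z$, then $e^{r(n)}\delta_\gamma=0$ in $\PP$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\delta_\gamma=0$. For $n=2$, Lemma \ref{rel} gives $e\delta_\gamma=(\delta_\gamma-\delta_{2\gamma})^2=0$. If the prime factors of $n$ are at most $5$, then Lemma \ref{dual} gives $e^2\delta_\gamma=e^2\delta_{n\gamma}=0$, because $m_2=m_3=m_5=1$.

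It remains to prove that $e^3\delta_\gamma=0$ for all $\gamma$. It is enough to do so in $\PP\otimes\Z_{(\ell)}$ for each prime $\ell$. Since $m_\ell$ is prime to $\ell$, we have $e^2\delta_\gamma=e^2\delta_{\ell\gamma}$ in this ring. So we may assume that $n$ is prime to $\ell$. By Dirichlet's theorem there is a prime $p\geq5$ with $p\equiv-1\pmod n$ and
$$
p\equiv\begin{cases}3\pmod 8&\text{if }\ell=2,\\ 2\pmod 9&\text{if }\ell=3,\\ 2\pmod \ell&\text{if }\ell\geq5.\end{cases}
$$
In each case $m_p$ is prime to $\ell$. Therefore $e^2\delta_\gamma=e^2\delta_{p\gamma}=e^2\delta_{-\gamma}$. Multiplying by $\delta_\gamma$ and using Lemma \ref{rel}, we get $e^3\delta_\gamma=e^2\delta_\gamma\delta_{-\gamma}=0$.
\end{proof}

\subsection{The morphisms $\iota_g$}\label{iota}
Let $Q$ be a definable set and $g:Q\to\m\setminus\{0\}$ a definable function. Let $\Delta\subset\Q^k$ be a Boolean combination of polyhedra. For $\gamma\in\Gamma_{>0}$, define $\gamma\Delta\subset\Gamma^k$ by the inequalities that define $\Delta$, with their constant terms multiplied by $\gamma$. This does not depend on the chosen inequalities, because the embedding $\Q\to\Gamma$, $1\mapsto\gamma$, of divisible ordered groups is elementary. Put
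$$\iota_g([\Delta]):=\left[\left\{(q,u)\in Q\times(\VF^\times)^k\mid (\val(u_i))_i\in\val(g(q))\Delta\right\}\right].$$
Every element of $\GL_k(\Z)\ltimes\Z^k$ lifts to a definable bijection, given by Laurent monomials in $u$ and $g(q)$. So $\iota_g:\PP\to K(\VF)$ is a well defined morphism of groups, and it commutes with multiplication by $e$. If $Q$ is a point, it is a morphism of rings.

\begin{corollary}\label{discs}
Let $g:Q\to\VF^\times$ be a definable function, let $n\geq1$, and set
$$B(g,n):=\left\{(q,u)\in Q\times\VF^\times\mid n\,\val(u)\geq\val(g(q))\right\}.$$
Then $e^{r(n)}[B(g,n)]=e^{r(n)}[Q]([R]-1)$ in $K(\VF)$.
\end{corollary}

\begin{proof}
After partitioning $Q$, we may assume that $\val(g)$ is everywhere positive, everywhere zero, or everywhere negative. Then $[Q]([R]-1)-[B(g,n)]$ equals $\iota_g(\delta_{1/n})$, $0$, or $\iota_{1/g}(\delta_{-1/n})$, respectively. Apply Proposition \ref{interval}.
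\end{proof}

\section{Proof of the identity (Theorem \ref{main})}
\subsection{Data from the function $f$}\label{data}
Let $U\subset\VF^{d_1+d_2}\times\m^{d_3}$ be defined by the conditions $x_i^{b_j}y_j^{a_i}\in\m$ for all $i,j$. This set is stable under $\VF^\times$ and contains $R^{d_1}\times\m^{d_2}\times\m^{d_3}$. At a point of $U$, the quantity
$$\rho=\min_i\val(x_i)/a_i+\min_j\val(y_j)/b_j$$
is positive, possibly infinite. A non-constant monomial $x^ky^l$ with $\sum a_ik_i=\sum b_jl_j=N$ has valuation at least $N\rho$. Hence, if $f$ is a power series as in Subsection \ref{setting}, it converges at every point of $U$, in the finite extension of $F$ generated by that point. The resulting function $U\to\VF$ is the one we require to be definable.

In all cases, $S=\{(x,y,z)\in U\mid f(x,y,z)=t\}$ is a definable set stable under $\VF^\times$. Write $X=X_0\sqcup X_1$, where $X_0$ is the locus where $x=0$ or $y=0$.

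\subsection{Computation of $[X_0]$}
If $x=0$ or $y=0$, then $f(x,y,z)=f(0,0,z)$. Therefore
$$[X_0]=\left([R]^{d_1}+[\m]^{d_2}-1\right)[Z].$$
Applying $\iota_g$, with $Q$ a point, to Lemma \ref{rel}(i) gives $([R]-1)([\m]-1)=0$. So $([R]^{d_1}-1)([\m]^{d_2}-1)=0$, and
\begin{equation}\label{X0}
[X_0]=[R]^{d_1}[\m]^{d_2}[Z].
\end{equation}

\subsection{Computation of $[X_1]$}
The next statement concerns any invariant set. It therefore also covers singular varieties, systems of equations, and the condition $\rv(f)=\rv(t)$ used in \cite{Le}.

\begin{proposition}\label{X1}
Let $S\subset\VF^{d_1+d_2+d_3}$ be a definable set stable under $\VF^\times$, and let
$$S_1:=\left\{(x,y,z)\in S\mid x\in R^{d_1}\setminus\{0\},\ y\in\m^{d_2}\setminus\{0\}\right\}.$$
Then $e^r[S_1]=0$ in $K(\VF)$.
\end{proposition}

\begin{proof}
After partitioning $S$, we may assume that the sets $I=\{i\mid x_i\neq0\}$ and $J=\{j\mid y_j\neq0\}$ are constant on $S$ and non-empty. Divide the weights indexed by $I$ and $J$ by their greatest common divisor, and call the results $a_i'$ and $b_j'$. Denote by $*$ the action with these weights. Since $\VF^\times$ is divisible, $*$ has the same orbits as the original action, so it preserves $S$.

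Choose a Laurent monomial in the non-zero coordinates $x_i,y_j$ which has weight $1$ for $*$, and let $Q\subset S$ be the set where it equals $1$. Then $(q,u)\mapsto u*q$ is a definable bijection $Q\times\VF^\times\to S$. For $q=(x,y,z)$, the point $u*q$ lies in $S_1$ if and only if
$$\max_{i\in I}\frac{\val(x_i^{-1})}{a_i'}\leq\val(u)<\min_{j\in J}\frac{\val(y_j)}{b_j'}.$$
Discard the points $q$ for which this interval is empty. Partition the others into sets $Q_{ij}$, according to the first indices at which the maximum and the minimum are attained. Over $Q_{ij}$ we have $B(y_j,b_j')\subset B(x_i^{-1},a_i')$, and $S_1$ corresponds to the difference of these two sets. Since $r(a_i')\leq r$ and $r(b_j')\leq r$, Corollary \ref{discs} shows that their classes agree after multiplication by $e^r$.
\end{proof}

For the set $S$ of Subsection \ref{data} we have $S_1=X_1$, so $e^r[X_1]=0$. Together with (\ref{X0}), this proves Theorem \ref{main}.

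\section{Invariants that detect half-open annuli}\label{invariants}
In this section and the next, $F=\ka((t))$ with $\ka$ of characteristic zero, and definable means semi-algebraic. We write $\iota:\PP\to K(\VF)$ for the ring morphism $\iota_t$, where $Q$ is a point.

\subsection{The morphism $\nu$}
Let $\pi:\Q\to G$ be a surjective homomorphism that kills $\Z$. Let $\mathscr B$ be a commutative graded ring, with elements $\eps$ and $\xi_\alpha$, $\alpha\in G\setminus\{0\}$, all of degree $1$. We assume that
\begin{gather}
\xi_\alpha+\xi_{-\alpha}=\eps,\label{lin}\\
\xi_\alpha\xi_{-\alpha}=0,\qquad(\xi_\alpha-\xi_{\alpha+\beta})(\xi_\beta-\xi_{\alpha+\beta})=0\label{quad}
\end{gather}
whenever all the indices are non-zero. We put $\xi_0=0$.

\begin{lemma}\label{nu}
There is a morphism of graded rings $\nu:\PP\to\mathscr B$ with $\nu(\Lambda)=\eps$ and $\nu(c_\gamma)=\eps-\xi_{\pi(\gamma)}$.
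\end{lemma}

\begin{proof}
Put $\zeta_\gamma=-\xi_{\pi(\gamma)}$. The assumptions give $\xi_\alpha^2=\eps\xi_\alpha$. They then give
$$\zeta_\alpha\zeta_\beta=\zeta_{\alpha+\beta}(\zeta_\alpha+\zeta_\beta+\eps)\qquad(\alpha,\beta\in\Q),$$
including the cases where $\pi$ kills $\alpha$, $\beta$ or $\alpha+\beta$. We claim that, more generally,
\begin{equation}\label{star}
\prod_{i=1}^k\zeta_{\gamma_i}=\zeta_{\gamma_1+\dots+\gamma_k}A_k,\quad\text{where } A_k:=\sum_{J\subsetneq\{1,\dots,k\}}\eps^{k-1-|J|}\prod_{j\in J}\zeta_{\gamma_j}.
\end{equation}
Indeed, $A_1=1$ and $A_{k+1}=A_k(\zeta_{\gamma_{k+1}}+\eps)+\prod_{i\leq k}\zeta_{\gamma_i}$, so (\ref{star}) follows by induction.

Let $P\subset\Q^n$ be a non-empty polyhedron. The function $h_P$ is finite on a closed rational cone $C_P$, where it is continuous and piecewise linear. Choose a unimodular fan $\Sigma$ with support $C_P$ such that $h_P$ is linear on each cone. Let $\sigma(1)$ be the set of primitive generators of a cone $\sigma$. Put $\nu(\emptyset)=0$ and
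\begin{equation}\label{defnu}
\nu(P):=\sum_{\sigma\in\Sigma}\eps^{\,n-\dim\sigma}\prod_{\lambda\in\sigma(1)}\zeta_{h_P(\lambda)}.
\end{equation}

We first show that this is independent of $\Sigma$. By (\ref{star}), a sum of this shape does not change under the star subdivision at the sum of the generators of a cone. The toric weak factorization theorem \cite{Wl,AMR} states that two unimodular fans with the same support are connected, through unimodular fans, by such subdivisions and their inverses. Let $\Sigma'$ be a unimodular refinement of $\Sigma$, and apply the theorem inside a cone $\sigma\in\Sigma$, where $h_P$ is linear. It shows that the cones of $\Sigma'$ contained in $\sigma$ contribute as much as the faces of $\sigma$. By induction on $\dim\sigma$, the cones of $\Sigma'$ meeting the relative interior of $\sigma$ contribute exactly the term of $\sigma$. Hence $\Sigma$ and $\Sigma'$ give the same value. This suffices, as any two choices have a common unimodular refinement.

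Next we prove additivity. In the situation of (\ref{minmax}), choose a complete unimodular fan which induces suitable fans for $P$, $P^+$, $P^-$ and $P\cap H$. Refine it so that $h_{P^+}-h_{P^-}$ does not change sign on any cone on which both functions are finite. If a cone lies in both $C_{P^+}$ and $C_{P^-}$, then on it the functions $h_P,h_{P\cap H}$ are $h_{P^+},h_{P^-}$ in some order. If it lies in just one, say $C_{P^+}$, then it does not lie in $C_P$, and $h_{P\cap H}=h_{P^+}$ on its relative interior, hence on all of it. If it lies in neither, it lies in none of the four cones. So additivity holds term by term.

The expression (\ref{defnu}) is invariant under $\GL_n(\Z)$. It is invariant under $\Z^n$ because $\pi$ kills $\Z$. Product fans show that it is multiplicative. Lemma \ref{ext} now gives the morphism, and its values on $\Q$ and $\Q_{\geq\gamma}$ are read off from (\ref{defnu}).
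\end{proof}

\subsection{The morphism $\theta$}
Let $\RV=\VF^\times/(1+\m)$, with the natural maps $\rv:\VF^\times\to\RV$ and $\val_{\rv}:\RV\to\Q$. The degree $n$ part of the graded ring $K(\RES[*])$ is the Grothendieck group, up to definable bijection, of the definable subsets of powers of $\RV$ which have finite image under $\val_{\rv}$ and admit a finite-to-one definable map to $\RV^n$. We use the following theorem of Hrushovski and Kazhdan \cite[Thm. 8.8, Cor. 10.3]{HK}; see also \cite[Subsec. 2.3, 2.4]{HL}. The morphism $\iota$ extends to a surjective morphism of rings
$$K(\RES[*])\otimes\PP\to K(\VF),$$
whose kernel is generated by the elements
\begin{equation}\label{kernel}
[\val_{\rv}^{-1}(\gamma)]_1\otimes1-1\otimes e_\gamma\quad(\gamma\in\Q),\qquad [1]_1\otimes1-1\otimes(1+\Lambda-c_0).
\end{equation}

Put $\mathscr B'=\mathscr B[T]/(T^2-1-\eps)$. This ring contains $\mathscr B$.

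\begin{proposition}\label{theta}
There is a morphism of rings $\theta:K(\VF)\to\mathscr B'$ with $\theta\circ\iota=\nu$. In particular,
$$\theta([\m])=1,\qquad\theta([R])=1+\eps,\qquad\theta(e)=\eps,\qquad\theta(\iota(\delta_\gamma))=\xi_{\pi(\gamma)}.$$
\end{proposition}

\begin{proof}
By quantifier elimination, extending $\ka$ induces a morphism of Grothendieck rings compatible with $\iota$. So we may assume that $\ka$ is algebraically closed, and then $\VF$ is the field of Puiseux series.

Let $Y\subset\RV^k$ be definable with finite image in $\Q^k$. Let $Y^\pi$ be the set of points of $Y$ all of whose coordinates have valuation in $\ker\pi$. Each character $\psi:G\to\ka^\times$ defines an automorphism $t^\gamma\mapsto\psi(\pi(\gamma))t^\gamma$ of the valued field $\VF$ over $F$. The set $Y^\pi$ consists of the common fixed points of these automorphisms. Hence a definable bijection $Y_1\to Y_2$ restricts to a bijection $Y_1^\pi\to Y_2^\pi$.

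Dividing the coordinates by suitable elements $\rv(t^\gamma)$ identifies $Y^\pi$ with a finite disjoint union of constructible sets over $\ka$, and definable bijections become constructible ones. Take the virtual Poincar\'e polynomial of $Y^\pi$ in the variable $T$, so that the affine line gives $T^2$. This defines a ring morphism $K(\RES[*])\to\mathscr B'$. It sends $[1]_1$ to $1$. It sends $[\val_{\rv}^{-1}(\gamma)]_1$ to $T^2-1=\eps$ if $\pi(\gamma)=0$, and to $0$ otherwise.

On the other hand $\nu(\Lambda-c_0)=0$, and $\nu(e_\gamma)=\eps-\xi_{\pi(\gamma)}-\xi_{-\pi(\gamma)}$ is $\eps$ or $0$ in the same two cases. So the product of the two morphisms kills the elements (\ref{kernel}).
\end{proof}

\subsection{Two choices of $\mathscr B$}
\begin{example}\label{first}
Let $G=\Q/\Z$. Let $s:G\to\Q$ be the odd function with $s(0)=0$ and $s(\alpha)=\alpha-\frac12$ for $0<\alpha<1$. Then
$$\mathscr B=\Q[\eps,\eta]/(\eps^2,\eta^2),\qquad\xi_\alpha=\eps/2+s(\alpha)\eta\quad(\alpha\neq0)$$
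satisfy (\ref{lin}) and (\ref{quad}). Here $\theta(e\,\iota(\delta_\gamma))=s(\gamma)\eps\eta$, and $\theta$ kills $\iota(\PP_3)$. Modulo $\eta$, this invariant is in the spirit of Yasuda's lift of the motivic Serre invariant modulo $(\LL-1)^2$ \cite{Ya}.
\end{example}

For the second choice, fix a prime $p\geq5$ and let $G=\Q/\Z_{(p)}$. This is the union of its cyclic subgroups of order $p^k$. Let $\mathscr A$ be the commutative ring generated by $\eps$ and the $\xi_\alpha$, subject to (\ref{lin}). It is a polynomial ring over $\Z$ in $\eps$ and one variable for each set $\{\alpha,-\alpha\}$ with $\alpha\neq0$. Let $\mathscr B_p$ be its quotient by the quadrics (\ref{quad}).

\begin{lemma}\label{second}
There is a homomorphism from the degree $3$ part of $\mathscr B_p$ to $\Q/\Z$ which sends $\eps^2\xi_\alpha$ to $1/m_p$ for every $\alpha\neq0$.
\end{lemma}

\begin{proof}
Put $u=1/(4m_p)\in\Q/\Z$. We first construct a symmetric function $\phi:(G\setminus\{0\})^2\to\Q/\Z$, odd in each variable, such that $\phi(\alpha,\alpha)=u$ and
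\begin{equation}\label{three}
\phi(\alpha,\beta)+\phi(\beta,\gamma)+\phi(\gamma,\alpha)=-u\quad\text{if }\alpha+\beta+\gamma=0.
\end{equation}
These conditions only relate couples that generate the same subgroup. So fix the subgroup of order $n=p^k$, and set $\phi(\alpha,\pm\alpha)=\pm u$ for its generators $\alpha$. It remains to define $\phi$ on the half-edges of $\mathscr G_n$, with opposite values on the two halves of each edge.

Assign $-u+\frac12$ to one vertex of valency $1$, and $-u$ to every other vertex. By Lemma \ref{graph}, the total is $(1-p^{2k-2})/2$, which is zero in $\Q/\Z$. Since $\mathscr G_n$ is connected, we can choose $\phi$, supported on a spanning tree, so that its sum over the half-edges at each vertex is the assigned value. At a vertex of valency $3$ this is (\ref{three}). At a vertex $\{\alpha,\alpha,-2\alpha\}$ it gives $2\phi(\alpha,-2\alpha)=-2u$, which is again (\ref{three}).

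Now define a homomorphism $\Phi$ on the degree $2$ part of $\mathscr A$ by
$$\Phi(\eps^2)=4u,\qquad\Phi(\eps\xi_\alpha)=2u,\qquad\Phi(\xi_\alpha\xi_\beta)=u+\phi(\alpha,\beta).$$
This is compatible with (\ref{lin}), because $\phi$ is odd. It kills $\xi_\alpha\xi_{-\alpha}$. With $\gamma=-\alpha-\beta$, its value on the second quadric in (\ref{quad}) is
$$u+\phi(\alpha,\beta)+\phi(\beta,\gamma)+\phi(\gamma,\alpha)=0.$$

To pass to degree $3$, we imitate the way a solid angle is expressed by dihedral angles. Let $P\mapsto\bar P$ be the involution of $\mathscr A$ which fixes $\eps$ and exchanges $\xi_\alpha$ with $\xi_{-\alpha}=\eps-\xi_\alpha$. It fixes each quadric in (\ref{quad}). Modulo $\eps$ it acts by $-1$ in odd degrees, so $P+\bar P$ is divisible by $\eps$ when $P$ has odd degree. For $P$ of degree $3$, put
$$\Psi(P):=\Phi\left((P+\bar P)/\eps\right).$$
If $P$ is the product of a linear form and a quadric in (\ref{quad}), then $(P+\bar P)/\eps$ is an integer multiple of that quadric. So $\Psi$ descends to $\mathscr B_p$. Finally, $\Psi(\eps^2\xi_\alpha)=\Phi(\eps^2)=1/m_p$.
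\end{proof}

\section{Proof of optimality (Theorem \ref{sharp})}
In all the examples below $f(0,0,z)=0$, so $Z$ is empty. Moreover, $X$ is the product of copies of $R$ and $\m$ with a set $X'$ in the variables that occur in $f$. The element $\theta([R])=1+\eps$ is not a zero divisor in $\mathscr B$, which is graded, nor in the free $\mathscr B$-module $\mathscr B'$. So for (i) it is enough to find $\theta$ with $\theta(e^{r-1}[X'])\neq0$.

\subsection{Monomials}\label{monomials}
Fix $i$ and $j$, write $a_i/b_j=a/b$ in lowest terms, and take $f=x_i^by_j^a$. Choose integers $k,l$ with $bk+al=1$. The curve $f=t$ is parametrized bijectively by $x_i=t^ku^a$, $y_j=t^lu^{-b}$, with $u\in\VF^\times$. The set $X'$ is given by $-k/a\leq\val(u)<l/b$, so
\begin{equation}\label{farey}
[X']=\iota(\delta_{l/b}-\delta_{-k/a}).
\end{equation}
The two end points have exact denominators $a$ and $b$.

Suppose that $r=1$. Then we can choose $i,j$ with $\{a,b\}=\{1,2\}$. Example \ref{first} gives $\theta([X'])=\pm\eps/2\neq0$.

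Suppose that $r=3$, and let $p\geq7$ be a prime dividing some weight. Since the weights are coprime, there are $i,j$ such that $a_i$ and $b_j$ have different $p$-adic valuations. Then $p$ divides exactly one of $a$ and $b$. Using the ring $\mathscr B_p$, we get $\theta(e^2[X'])=\pm\eps^2\xi_\alpha$ with $\alpha\neq0$. This is non-zero by Lemma \ref{second}, since $m_p>1$.

Suppose that $r=2$, and that $i,j$ can be chosen with $\max(a,b)\geq3$. Example \ref{first} gives
$$\theta(e[X'])=\left(s(l/b)-s(-k/a)\right)\eps\eta.$$
This is non-zero, because $0$ and $1/2$ are the only distinct elements of $\Q/\Z$ at which $s$ takes the same value.

\subsection{The remaining weights}
It remains to treat the case where $r=2$ and all ratios $a_i/b_j$ lie in $\{\frac12,1,2\}$. Then all weights are powers of $2$, the least is $1$, and the largest is $4$. So one of the tuples $x,y$ contains coordinates $u_1,u_2$ with weights $1,4$, and the other contains a coordinate $v$ with weight $2$. Take
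$$f=u_1^2v+u_2v^2,$$
and let $\theta$ be given by Example \ref{first}.

The parts of $X'$ where $u_1=0$ or $u_2=0$ have classes of the form (\ref{farey}) with $\{a,b\}=\{1,2\}$, so they are killed by $e$. On the rest we use the coordinates $u_1$ and $w=u_1^2v\in\m\setminus\{0,t\}$. Then
$$v=wu_1^{-2},\qquad u_2=(t-w)u_1^4w^{-2}.$$
The part where $\val(w)\neq1$ is defined by piecewise linear conditions on $\val(u_1)$ and $\val(w)$. The part where $\val(t-w)>1$ is defined by linear conditions on $\val(u_1)$ and $\val(t-w)$. Their classes lie in $\iota(\PP_2)$, so they contribute nothing to $\theta(e[X'])$.

What is left is the product of two sets. The first is $\{w\mid\val(w)=\val(t-w)=1\}$, of class $e-[\m]$. The second is the annulus $\frac14\leq\val(u_1)<\frac12$ or the annulus $\frac14<\val(u_1)\leq\frac12$, according as $u_1$ belongs to $x$ or to $y$. Its class is $\iota(\delta_{1/2}-\delta_{1/4})$ or $\iota(\delta_{-1/4}-\delta_{-1/2})$. Therefore $\theta(e[X'])=-\eps\eta/4\neq0$. This proves (i).

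\subsection{Conclusion}
For $f=x^py$, the coordinate $x$ identifies $X$ with the annulus $0\leq\val(x)<1/p$. So $[X]=\iota(\delta_{1/p})$, and $e^3[X]=0$ by Proposition \ref{interval}. Lemma \ref{dual} with $\beta=1/p$ shows that $m_pe^2[X]=0$. Proposition \ref{theta} and Lemma \ref{second} show that the order of $e^2[X]$ is a multiple of $m_p$. This proves (ii), and Theorem \ref{sharp} follows.

\section{The case of a local field}\label{local}
Let $F$ be a non-archimedean local field of any characteristic, and let $K(\VF)$ be the ring of semi-algebraic sets. Let $\ell$ be a prime different from the residue characteristic, and let $\mathscr R$ be the Grothendieck ring of continuous finite-dimensional $\Q_\ell$-representations of the absolute Galois group of $F$. The following is the \'etale Euler characteristic of \cite[Sec. 5]{HL}. We check that it does not need residue characteristic zero.

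\begin{proposition}
\'Etale cohomology with compact supports of Berkovich germs defines a morphism of rings $\chi:K(\VF)\to\mathscr R$, and $\chi(e)$ is not a zero divisor. In particular, $e$ is not nilpotent.
\end{proposition}

\begin{proof}
We view semi-algebraic sets inside Berkovich analytifications. By Martin's theorem \cite{Ma}, the geometric $\ell$-adic cohomology with compact supports of a locally closed semi-algebraic set is a finite-dimensional continuous representation. It satisfies the K\"unneth formula and has the long exact sequence of an open subset. So its alternating sum extends to an additive and multiplicative function $\chi$ of semi-algebraic sets.

We must prove invariance under definable bijections. Passing to graphs, it suffices to show that $\chi(S)=\chi(g(S))$ when $g:Y\to Y'$ is a morphism of varieties which is injective on $S\subset Y$. Definable bijections preserve dimension. So, by induction on dimension, we may assume that $g$ is a finite universal homeomorphism followed by a finite \'etale morphism. The former induces a quasi-immersion of germs, and this preserves cohomology by \cite[Prop. 4.3.4]{Be}.

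Let then $g$ be finite \'etale. We may assume that $S=C\setminus C'$, where $C'\subset C$ are closed and semi-algebraic. The numbers of geometric points of $C$ and $C'$ in the fibers of $g$ are semi-algebraic and upper semi-continuous functions. So we may work over a locally closed set on which both are constant. Over this set $C$ and $C'$ are open and closed, as one sees \'etale locally, where $g$ is a trivial covering. Then $S\to g(S)$ is a homeomorphism which induces isomorphisms of completed residue fields. It is thus again a quasi-immersion.

Finally, $\chi([R])=1$ and $\chi([\m])=[\Q_\ell(-1)]$, so $\chi(e)=1-[\Q_\ell(-1)]$. The cyclotomic character has infinite order. Comparing determinants shows that Tate twists act freely on the classes of irreducible representations. Hence $\chi(e)$ is not a zero divisor.
\end{proof}

\begin{remark}
For a polynomial $f$ and arbitrary weights, Theorem \ref{main} therefore specializes to $\chi([X])=\chi([Z])[\Q_\ell(-d_2)]$, with no tameness assumption. This is the cohomological form of the identity; compare \cite{Ri}.
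\end{remark}

\begin{thebibliography}{AMR}
\bibitem[AMR]{AMR} D. Abramovich, K. Matsuki, S. Rashid, {\it A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. {\bf 51} (1999).
\bibitem[Ba]{Ba} A. Barvinok, {\it A course in convexity}, Grad. Stud. Math. {\bf 54}, Amer. Math. Soc., 2002.
\bibitem[Be]{Be} V. Berkovich, {\it \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993).
\bibitem[Bu]{Bu} C. Bu, {\it A motivic integral identity for $(-1)$-shifted symplectic stacks}, arXiv:2405.10092.
\bibitem[HK]{HK} E. Hrushovski, D. Kazhdan, {\it Integration in valued fields}, in: Algebraic geometry and number theory, Progr. Math. {\bf 253}, Birkh\"auser, 2006.
\bibitem[HL]{HL} E. Hrushovski, F. Loeser, {\it Monodromy and the Lefschetz fixed point formula}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015); arXiv:1111.1954.
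\bibitem[KPT]{KPT} M. Kontsevich, V. Pestun, Y. Tschinkel, {\it Equivariant birational geometry and modular symbols}, J. Eur. Math. Soc. {\bf 25} (2023).
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, {\it Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[Le]{Le} Q. T. L\^e, {\it Proofs of the integral identity conjecture over algebraically closed fields}, Duke Math. J. {\bf 164} (2015); arXiv:1206.5334.
\bibitem[LN]{LN} Q. T. L\^e, H. D. Nguyen, {\it Equivariant motivic integration and proof of the integral identity conjecture for regular functions}, Math. Ann. {\bf 376} (2020); arXiv:1802.02377.
\bibitem[Ma]{Ma} F. Martin, {\it Cohomology of locally closed semi-algebraic subsets}, Manuscripta Math. {\bf 144} (2014); arXiv:1210.4521.
\bibitem[Ng]{Ng} H. D. Nguyen, {\it Motivic integration on special rigid varieties and the motivic integral identity conjecture}, arXiv:2208.03921.
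\bibitem[Ni]{Ni} J. Nicaise, {\it Grothendieck rings of polytopes and non-archimedean semi-algebraic sets}, arXiv:2402.11699.
\bibitem[NP]{NP} J. Nicaise, S. Payne, {\it A tropical motivic Fubini theorem with applications to Donaldson-Thomas theory}, Duke Math. J. {\bf 168} (2019); arXiv:1703.10228.
\bibitem[Ph]{Ph} K. B. Pham, {\it The integral identity conjecture in motivic homotopy theory}, arXiv:2411.19699.
\bibitem[Ri]{Ri} T. Richarz, {\it Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. {\bf 28} (2019).
\bibitem[Wl]{Wl} J. W{\l}odarczyk, {\it Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. {\bf 349} (1997).
\bibitem[Ya]{Ya} T. Yasuda, {\it Motivic Serre invariants modulo the square of $\mathbb L-1$}, Proc. Amer. Math. Soc. {\bf 146} (2018); arXiv:1612.06945.
\end{thebibliography}

\end{document}
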